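\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Set}{\mathrm{Set}}
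\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\St}{\mathrm{St}(\C,J)}
\newcommand{\Stp}{\mathrm{St}_{\mathrm{ps}}(\C,J)}
\newcommand{\DFib}{\mathrm{DFib}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\bb}{\mathbf}

\begin{document}

\title[Elementary 2-topoi of stacks]{Elementary 2-topoi of stacks and the constant domain axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elementary 2-topos, classifier, stack, strict limit, constant domain axiom}
\subjclass[2020]{18B25, 18N10, 18F20, 03G30}

\begin{abstract}
Mesiti constructed a good 2-classifier in strict stacks on a subcanonical site, as a step towards proving that Grothendieck 2-topoi are elementary 2-topoi. We determine the sites for which this conclusion holds, with Weber's definition of elementary 2-topos. We first remove subcanonicity from Mesiti's theorem. We then prove that the stacks on any site are biequivalent to a 2-category with all finite strict limits, a duality involution and a good 2-classifier. Finally, we prove that they are biequivalent to an elementary 2-topos if and only if the topos of sheaves satisfies the constant domain axiom. This condition holds for Boolean topoi and for simplicial sets, and it fails for sheaves on the real line.
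\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elementary 2-topos, as defined by Weber in~\cite{Web}, is a finitely complete cartesian closed 2-category with a duality involution and a classifier of discrete opfibrations. All of this structure is strict, and Weber's examples include the 2-categories $[\C\op,\Cat]$ of prestacks. In~\cite[Theorem~5.11]{Mes}, Mesiti proved that on a subcanonical site $(\C,J)$ the stack $\Omega_J$ of sheaves on slices classifies all discrete opfibrations with small fibres between strict stacks. This adapts the universe of Hofmann and Streicher~\cite{HS} to stacks, and it is proposed in~\cite{Mes} as the main step in showing that Grothendieck 2-topoi are elementary.

If the axioms are only required up to equivalence, much is known. Abell\'an and Martini~\cite{AM} construct classifiers of fibrations in all their $(\infty,2)$-topoi, and an involution in the $(\infty,1)$-localic ones. Helfer~\cite{Hel} develops the elementary theory, working strictly but expecting the final definition to be a weak one. On the side of strictification, Power~\cite{Pow} proved that finite bilimits can be replaced by finite flexible limits. These do not include the equalizers that Weber requires. The question remains whether Weber's axioms themselves can be met by stacks, perhaps after passing to a biequivalent 2-category.

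In this paper, we answer this question for every site. Our main result, Theorem~\ref{thm:main}, says that \emph{the 2-category of stacks on $(\C,J)$ is biequivalent to an elementary 2-topos if and only if every sheaf $A$ satisfies the constant domain axiom}
\[
\forall a\in A\ \big(\psi\vee\varphi(a)\big)\ \Longrightarrow\ \psi\vee\forall a\in A\ \varphi(a).
\]
When this holds, the classifier can be taken to be Mesiti's. The axiom holds in Boolean topoi, but also in simplicial sets. For a locale, it is equivalent to being Boolean. So the stacks on the real line, or on the Sierpi\'nski space, do not form an elementary 2-topos in any presentation.

A large part of the structure is nevertheless always available. In Theorem~\ref{thm:classifier}, we extend Mesiti's theorem to topologies that are not subcanonical. The same theorem gives a model $\B$ of stacks that satisfies all of Weber's axioms except the existence of equalizers. In Theorem~\ref{thm:K}, we construct another model $\K$ that satisfies all of them except possibly cartesian closedness. The idea is to equip a stack with a strict presentation of its inverse image in a topos that satisfies the axiom of choice. If the constant domain axiom holds, this inverse image preserves universal quantifiers over closed types, and then $\K$ is cartesian closed.

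For the converse, exponentials allow us to build an object whose sections are strictly determined by their restrictions to a subobject $U\subseteq I$. An equalizer inside this object must still satisfy descent for the cover of $I+_UI$ by two copies of $I$. Comparing the two facts gives the constant domain axiom.

We borrow several ideas. Doubling an object along a subobject is the device of Diaconescu's proof that choice implies excluded middle~\cite{Dia}. Our cover is a version of Barr's~\cite{Bar}, built from strings of arrows as the Diaconescu cover is~\cite[Chapter~IX]{MM}. Its behaviour on quantifiers is the analogue of Funayama's embedding theorem for lattices~\cite{Fun}. The constant domain axiom is classical in intuitionistic logic~\cite{Gor}, and Marqu\`es~\cite{Mar} has recently studied it in topoi. Our contribution is the construction of $\K$ and the identification of this axiom as the exact obstruction. As in~\cite{Mes}, sites are ordinary categories. Our negative results concern Weber's strict axioms, and not their bicategorical versions.

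\subsection*{Outline of the paper}
In Section~\ref{sec:prelim}, we collect the background. In Section~\ref{sec:classifier}, we extend Mesiti's theorem and introduce $\B$. In Section~\ref{sec:cover}, we construct the Boolean cover, which we use in Section~\ref{sec:K} to build $\K$. In Section~\ref{sec:main}, we prove the obstruction, deduce the main theorem and give examples.

\subsection*{Notations}
Let $\mathcal U\in\mathcal V$ be Grothendieck universes. We write $\Set$ for $\mathcal U$-small sets and $\Cat$ for $\mathcal V$-small categories, and \emph{small fibres} are fibres in bijection with $\mathcal U$-small sets. We fix a $\mathcal U$-small category $\C$ (see Remark~\ref{rem:size}) and any Grothendieck topology $J$ on it. Presheaves have $\mathcal V$-small values unless stated otherwise. Limits and exponentials in a 2-category are strict, unless they carry the prefix ``bi''.

\medskip
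\noindent\begin{tabular}{@{}p{0.15\linewidth}p{0.8\linewidth}@{}}
$\widehat\C$, $\E$ & the topoi of presheaves and of $J$-sheaves on $\C$\\
$\Pc$ & the 2-category $[\C\op,\Cat]=\Cat(\widehat\C)$ of strict prestacks\\
$\Ps(X,Y)$ & the category of pseudonatural transformations and modifications\\
$\St$ & the full sub-2-category of $\Pc$ on the stacks, as in~\cite{Mes}\\
$\Stp$ & the Grothendieck 2-topos~\cite{Str} of pseudofunctorial stacks, pseudonatural transformations and modifications\\
$X_0$, $X_1$ & the objects of objects and of arrows of an internal category $X$\\
$\y c$ & the presheaf represented by $c$\\
$\bb 2$, $\mathbb I$ & the free-living arrow and the free-living isomorphism
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

In this section, we recall Weber's axioms and the facts about stacks that we need. We also introduce our main tool for turning equivalences into isomorphisms, and we state the constant domain axiom.

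\subsection{Elementary 2-topoi}
A \emph{two-sided discrete fibration} $G\to A\times B$ of categories is, up to isomorphism, the two-sided category of elements of a family of sets $G_{a,b}$ that is contravariant in $a\in A$ and covariant in $b\in B$. In a 2-category the notion is defined representably. We write $\DFib(A,B)$ for the category of these, with strictly commuting triangles as morphisms. It is pseudofunctorial in $A$ and $B$, by pullback. A \emph{discrete opfibration} over $B$ is an object of $\DFib(1,B)$.

\begin{definition}[Weber~\cite{Web}]
A \emph{2-classifier} in a 2-category $\Lc$ is a discrete opfibration over an object $\Omega$ such that pulling it back gives a fully faithful functor $\Lc(F,\Omega)\to\DFib(1,F)$ for every $F$. A \emph{duality involution} is a strictly involutive 2-functor $(-)^\circ\colon\Lc^{\mathrm{co}}\to\Lc$, together with equivalences
\[
\DFib(A\times B,C)\simeq\DFib(A,B^\circ\times C)
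\]
pseudonatural in $A,B,C$. An \emph{elementary 2-topos} is a finitely complete cartesian closed 2-category with a duality involution and a 2-classifier.
\end{definition}

Finite completeness amounts to having finite products, equalizers and powers with $\bb 2$; see~\cite[Section~2.1]{Web}.

\begin{definition}[Mesiti~{\cite[Definition~2.15]{Mes}}]
Let $\mathrm P$ be a pullback-stable property of discrete opfibrations. A morphism $\omega\colon1\to\Omega$ is a \emph{good 2-classifier} for $\mathrm P$ if, for every $F$, taking comma objects $z\mapsto\omega/z$ gives an equivalence from $\Lc(F,\Omega)$ to the category of discrete opfibrations over $F$ that satisfy $\mathrm P$.
\end{definition}

In that case $\omega/\Omega\to\Omega$ is a 2-classifier~\cite[Remark~2.16]{Mes}.

\subsection{Discrete isofibrations}
A functor $s\colon G\to F$ is a \emph{discrete isofibration} if every isomorphism $sg\cong x$ has a unique lifting to an isomorphism with domain $g$. Equivalently, the canonical functor from $G^{\mathbb I}$ to the iso-comma category of $s$ and $\id_F$ is invertible. In a 2-category we use the representable notion. A \emph{weak equivalence} of categories internal to a topos is an internally fully faithful and essentially surjective functor. If epimorphisms split in the topos, weak equivalences are equivalences.

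\begin{lemma}\label{lem:iso}
\begin{enumerate}
\item Discrete isofibrations are closed under composition, and under products, powers and equalizers in the 2-category of arrows. If $v$ and $vh$ are discrete isofibrations, so is $h$.
\item If $v$ and $vh$ are discrete isofibrations and $h$ is an equivalence, then $h$ is an isomorphism.
\item Two-sided discrete fibrations are faithful discrete isofibrations. Conversely, a discrete isofibration $G\to A\times B$ is a two-sided discrete fibration if it is equivalent to one, by equivalences of the three vertices that commute with the legs up to isomorphism.
\item A faithful internal functor $u\colon A\to B$ in a topos factors as a weak equivalence followed by a discrete isofibration.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the uniqueness of liftings. For (ii), we can work in $\Cat$. By (i), $h$ lifts isomorphisms, so it is surjective on objects. If $ha=hb$, the isomorphism $a\cong b$ sent by $h$ to the identity lifts an identity, so $a=b$.

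The first claim of (iii) is immediate. For the second, pull the given two-sided discrete fibration back to $A\times B$. The result receives an equivalence from $G$ that lies over $A\times B$ up to isomorphism. Lifting this isomorphism makes the triangle commute, and (ii) applies.

For (iv), we argue in the internal language. Take as objects of $\bar A$ the pairs $(a,\theta\colon ua\cong b)$, where $(a,\theta)$ and $(a',\theta')$ are identified if $b=b'$ and $\theta'^{-1}\theta$ is the image of an isomorphism $a\cong a'$. An arrow $[a,\theta]\to[a',\theta']$ is an arrow $\beta\colon b\to b'$ such that $\theta'^{-1}\beta\theta$ is the image of an arrow $a\to a'$. As $u$ is faithful, $a\mapsto[a,\id]$ is a weak equivalence. The projection $\bar A\to B$ lifts an isomorphism $\beta$ uniquely, to $[a,\theta]\to[a,\beta\theta]$.
\end{proof}

\subsection{Stacks}
A \emph{local equivalence} is a pseudonatural transformation that is locally essentially surjective and induces isomorphisms on sheafified hom-presheaves. Pointwise equivalences and inclusions $S\to\y c$ of covering sieves are examples, and local equivalences are stable under products. We use the following standard facts; see~\cite[Chapter~II]{Gir}, \cite{Str} and~\cite[Corollary~3.4.6]{CZ}.
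\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Every pseudofunctor $\C\op\to\Cat$ has a local equivalence into a stack, its stackification.
\item $Y$ is a stack if and only if $\Ps(-,Y)$ sends inclusions of covering sieves to equivalences. It then sends all local equivalences to equivalences.
\item If $Y$ is a stack, the restriction of $\Ps(-,Y)$ to $\E$ is a stack for the topology of jointly epimorphic families.
\end{enumerate}
By (S2), $\St$ is closed in $\Pc$ under products, powers and comma objects.

\subsection{The constant domain axiom}
Given $\Phi\subseteq I\times A$ in a topos, we write $\forall_A\Phi$ for the largest $V\subseteq I$ with $V\times A\subseteq\Phi$.

\begin{definition}
A topos satisfies the \emph{constant domain axiom} if, for all objects $I,A$ and subobjects $U\subseteq I$ and $\Phi\subseteq I\times A$,
\begin{equation}\tag{CD}
(U\times A)\cup\Phi=I\times A\quad\text{implies}\quad U\cup\forall_A\Phi=I.
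\end{equation}
\end{definition}

Restricting $I$ to the subobject where the premise holds shows that this is the formula of the introduction. Note that $A$ does not depend on the parameter in $I$.

\begin{remark}\label{rem:cd}
The $J$-closed subpresheaves of a presheaf correspond to the subobjects of its sheafification, compatibly with pullback and hence with $\forall$. So (CD) for $\E$ has the following consequence for presheaves $I$ and $A$. If $U$ and $\Phi$ are $J$-closed and $(U\times A)\cup\Phi$ is $J$-dense, then $U\cup\forall_A\Phi$ is $J$-dense.
\end{remark}

\section{A 2-classifier in stacks on an arbitrary site}\label{sec:classifier}

In this section, we remove subcanonicity from Mesiti's theorem. At the same time, we single out a full sub-2-category $\B$ of $\St$ that is biequivalent to $\Stp$ and contains the classifier.

Given a pointwise two-sided discrete fibration $G\to F=A\times B$ in $\Pc$ and $x\in F(c)$, let $G_x$ be the presheaf on $\C/c$ that sends $f\colon d\to c$ to the fibre of $G(d)$ over $f^*x$. We call it a \emph{fibre presheaf}. We start from the following theorem.

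\begin{theorem}[Mesiti~{\cite[Theorem~4.14, Remark~4.16]{Mes}}]\label{thm:prestacks}
Let $\widetilde\Omega(c)=[(\C/c)\op,\Set]$, and let $\widetilde\omega\colon1\to\widetilde\Omega$ pick the terminal presheaves. Then $\widetilde\omega$ is a good 2-classifier in $\Pc$ for the discrete opfibrations with pointwise small fibres. The characteristic morphism of $G\to F$ sends $x$ to $G_x$, up to isomorphism.
\end{theorem}

Let $\Omega_J(c)\subseteq\widetilde\Omega(c)$ be the full subcategory of sheaves, and let $\omega_J\colon1\to\Omega_J$ be the factorization of $\widetilde\omega$. It is classical that $\Omega_J$ is a stack, for any $J$; see~\cite[Chapter~II]{Gir} or the proof of~\cite[Proposition~5.8]{Mes}.

\begin{remark}\label{rem:size}
This is our only use of the $\mathcal U$-smallness of $\C$. In~\cite{Mes} the site is only asked to be $\mathcal V$-small, but some restriction is needed. Let $\C$ be the power set of a set $X\in\mathcal V$ of cardinality at least $|\mathcal U|$, with unions as covers. The two-element sheaves on the singletons can only glue to a sheaf with $2^{|X|}$ global sections, so $\Omega_J$ is not a stack.
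\end{remark}

\begin{lemma}\label{lem:fibres}
Let $G\to F=A\times B$ be a pointwise two-sided discrete fibration in $\Pc$, where $A$ and $B$ are stacks. Then $G$ is a stack if and only if all its fibre presheaves are sheaves.
\end{lemma}
\begin{proof}
Let $S$ be a covering sieve on $c$. Lifting modifications componentwise shows that $\Ps(S,G)\to\Ps(S,A)\times\Ps(S,B)$ is a two-sided discrete fibration. The functor $G(c)\to\Ps(S,G)$ is thus a morphism of two-sided discrete fibrations over the equivalences $A(c)\to\Ps(S,A)$ and $B(c)\to\Ps(S,B)$. So it is an equivalence if and only if it is bijective on the fibre over each $x\in F(c)$.

A pseudonatural lifting of $x|_S$ to $G$ is strict, since its structure isomorphisms lie over identities. Hence the map on fibres is the map from $G_x(\id_c)$ to the set of matching families for $G_x$ on $S$. We conclude because the restriction of $G_x$ along $f$ is $G_{f^*x}$.
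\end{proof}

\begin{definition}
A stack $Y\in\St$ is \emph{saturated} if every pseudonatural transformation $T\to Y$ with $T\in\Pc$ is isomorphic to a 2-natural one. We write $\B$ for the full sub-2-category of $\St$ on the saturated stacks.
\end{definition}

The following proposition consists of standard strictification arguments, which go back to~\cite{Gir} and~\cite{BKP}.

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item The inclusion $\B\to\Stp$ is a biequivalence.
\item $Y\in\Pc$ lies in $\B$ if and only if $\Pc(-,Y)$ sends the local equivalences in $\Pc$ to equivalences.
\item $\B$ is closed in $\Pc$ under products, powers, comma objects, iso-inserters, pullbacks along pointwise discrete isofibrations, opposites and exponentials.
\item If $s\colon G\to F$ is a pointwise discrete isofibration in $\St$ and $F\in\B$, then $G\in\B$.
\item $\Omega_J\in\B$.
\item A morphism of $\B$ is faithful, or a discrete isofibration, or a two-sided discrete fibration in $\B$ if and only if it is so pointwise.
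\end{enumerate}
\end{proposition}
\begin{proof}
(i) The inclusion is locally an equivalence by definition. Given a stack $Y$, put $RY(c)=\Ps(\y c,Y)$. This is a strict functor, and evaluation at identities is a pseudonatural equivalence $RY\to Y$. Composition with it is an isomorphism $\Pc(T,RY)\cong\Ps(T,Y)$, whose inverse sends $h$ to $x\mapsto h\circ x$. So $RY$ is a saturated stack.

(ii) The condition is necessary by (S2). Conversely, by~\cite{BKP} every $T\in\Pc$ receives a pointwise equivalence $QT\to T$ in $\Pc$ for which there is an isomorphism $\Pc(QT,Y)\cong\Ps(T,Y)$ identifying precomposition with the inclusion of $\Pc(T,Y)$. If the condition holds, this inclusion is therefore an equivalence. Then $Y$ is a stack by (S2).

(iii) The listed limits are preserved by $\Pc(T,-)$, and in $\Cat$ they send pointwise equivalences of diagrams to equivalences. So (ii) applies. For the other two operations, use (ii) together with $\Pc(T,Y\op)\cong\Pc(T\op,Y)\op$ and $\Pc(T,Y^X)\cong\Pc(T\times X,Y)$.

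(iv) Let $g\colon T\to G$ be pseudonatural, and choose $sg\cong f$ with $f$ strict. Lifting componentwise gives $g\cong g'$ with $sg'=f$. The structure isomorphisms of $g'$ lie over identities, so $g'$ is strict.

(v) Let $z\colon T\to\Omega_J$ be pseudonatural. For $x\in T(c)$ and $f\colon d\to c$, its structure isomorphisms give bijections $z_c(x)(f)\cong z_d(f^*x)(\id_d)$. Let $z'_c(x)$ be the sheaf obtained by transporting $z_c(x)$ along them. By coherence, its values at $f$ and at a morphism $fg\to f$ depend only on $f^*x$ and $g$. The same holds for the action of $z'_c$ on arrows. So $z'$ is strict, and $z'\cong z$.

(vi) The pointwise properties imply the representable ones in $\Pc$, hence in $\B$. For the converse, discrete isofibrations are characterized by limits that are pointwise in $\B$, by (iii). By (S1) and (i), there is a local equivalence $\y c\to\hat c$ in $\Pc$ with $\hat c\in\B$. By (ii), it induces equivalences $\B(\hat c,X)\to X(c)$, 2-natural in $X\in\B$. This settles faithfulness and, by Lemma~\ref{lem:iso}(iii), two-sided discrete fibrations.
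\end{proof}

\begin{theorem}\label{thm:classifier}
For every topology $J$, the morphism $\omega_J\colon1\to\Omega_J$ is a good 2-classifier for the discrete opfibrations with small fibres, both in $\St$ and in $\B$. Moreover, $\B$ is cartesian closed and $(-)\op$ is a duality involution on it.
\end{theorem}
\begin{proof}
A morphism $s\colon G\to F$ is a discrete opfibration if and only if $G^{\bb 2}\to s/F$ is invertible. These limits are pointwise in $\St$ and in $\B$, so in both the discrete opfibrations are the pointwise ones.

Let $F$ be a stack. The category $\Pc(F,\Omega_J)$ is the full replete subcategory of $\Pc(F,\widetilde\Omega)$ on the morphisms $z$ with values in sheaves, and for these $\omega_J/z=\widetilde\omega/z$. By Lemma~\ref{lem:fibres}, the equivalence of Theorem~\ref{thm:prestacks} restricts to an equivalence from $\Pc(F,\Omega_J)$ to the discrete opfibrations with small fibres whose domain is a stack. This is the claim for $\St$. The claim for $\B$ follows by Proposition~\ref{prop:B}(iv) and (v), and cartesian closedness by part~(iii).

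A pointwise two-sided discrete fibration from $A$ to $B$ in $\Pc$ amounts to a presheaf over $A_0\times B_0$ with commuting actions of $A$ and $B$, the first contravariant and the second covariant. Reading a contravariant action of a category as a covariant action of its opposite gives the duality involution of $\Pc$. This does not change the fibre presheaves. By Lemma~\ref{lem:fibres} and Proposition~\ref{prop:B}(iv) and (vi), the two-sided discrete fibrations in $\B$ are exactly the pointwise ones whose fibre presheaves are sheaves. So the duality involution restricts to $\B$.
\end{proof}

To satisfy the remaining axiom we have to leave $\St$, as the next observation shows.

\begin{proposition}\label{prop:noeq}
If $J$ is subcanonical, then $\St$ is an elementary 2-topos if and only if every covering sieve is maximal.
\end{proposition}
\begin{proof}
If every covering sieve is maximal, then $\St=\Pc$, which is one of Weber's examples. Conversely, let $S$ cover $c$, and let $X$ be the pointwise indiscrete category on the presheaf $(\y c+_S\y c)+1$. It is pointwise equivalent to $1$, so it is a stack. Since the representables lie in $\St$, an equalizer in $\St$ of the two inclusions $\y c\to X$ is computed pointwise, so it is $S$. Thus $S$ is a $J$-dense subsheaf of $\y c$, and $S=\y c$.
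\end{proof}

\section{A Boolean cover}\label{sec:cover}

In this section, we construct a cover of $\E$ by a topos in which epimorphisms split. The cover preserves the quantifiers $\forall_A$ whenever (CD) holds.

\begin{construction}
Let $\mathbb P$ be the set of finite strings
\[
s=\Big((c_0,W_0)\xleftarrow{\,f_1\,}(c_1,W_1)\xleftarrow{\,f_2\,}\cdots\xleftarrow{\,f_n\,}(c_n,W_n)\Big),\qquad n\ge0,
\]
where $f_k\colon c_k\to c_{k-1}$ is an arrow of $\C$, $W_k$ is a non-maximal $J$-closed sieve on $c_k$, and $f_k^*W_{k-1}\subseteq W_k$. Write $(c_s,W_s)$ for the last term of $s$. Put $t\le s$ if $s$ is an initial segment of $t$, and let $f_{t,s}\colon c_t\to c_s$ be the composite of the additional arrows. This defines a functor $\pi\colon\mathbb P\to\C$. We have two basic properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $t\le s$, then $f_{t,s}\notin W_s$. Indeed $f_{t,s}^*W_s\subseteq W_t$ is not maximal.
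\item If a sieve $S$ covers $c_s$, there is $t\le s$ with $f_{t,s}\in S$. Indeed $W_s$ is closed and not maximal, so there is $f\in S\setminus W_s$, and we can extend $s$ by $f$ and $f^*W_s$.
\end{enumerate}
Let $\F$ be the topos of sheaves on $\mathbb P$ for the dense topology. Epimorphisms split in $\F$, by~\cite[Section~VI.2]{MM}. Define $p^*\colon\widehat\C\to\F$ by sending $X$ to the sheafification of $X\circ\pi$. This functor preserves colimits and finite limits.

Every section of $p^*X$ is locally the image of some $x\in X(c_s)$. For $U\subseteq X$, that image lies in $p^*U$ if and only if the set of $t\le s$ with $f_{t,s}^*x\in U$ is dense below $s$.
\end{construction}

\begin{proposition}\label{prop:cover}
\begin{enumerate}
\item A subpresheaf $U\subseteq X$ satisfies $p^*U=p^*X$ if and only if it is $J$-dense.
\item If $\E$ satisfies \textup{(CD)}, then $p^*(\forall_A\Phi)=\forall_{p^*A}\,p^*\Phi$ for all presheaves $I,A$ and every $J$-closed $\Phi\subseteq I\times A$.
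\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $U$ is $J$-dense, apply (P2) to the covering sieves $x^*U$. Otherwise, there is $x\in X(c)$ such that the closure $W$ of $x^*U$ is not maximal. By (P1), the image of $x$ at the string $(c,W)$ does not lie in $p^*U$.

(ii) The inclusion from left to right holds because $p^*$ preserves finite limits. Suppose that the image at $s$ of $i\in I(c_s)$ lies in $\forall_{p^*A}\,p^*\Phi$. We find $t\le s$ with $f_{t,s}^*i\in\forall_A\Phi$. This suffices, since the hypothesis is inherited by all extensions of $s$.

Let $\Phi_i\subseteq\y c_s\times A$ be the pullback of $\Phi$ along $i$. We claim that $(W_s\times A)\cup\Phi_i$ is $J$-dense. If not, some element $(f,a)\in(\y c_s\times A)(d)$ lies outside its closure. Pulling the closure back along $(f,a)$ gives a non-maximal closed sieve $W'$ on $d$ that contains $f^*W_s$. Let $s'$ be the extension of $s$ by $f$ and $W'$. By (P1), no $t\le s'$ satisfies $f_{t,s'}^*(f,a)\in\Phi_i$. So the image of $(f^*i,a)$ at $s'$ is not in $p^*\Phi$, contrary to the hypothesis.

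By Remark~\ref{rem:cd}, the sieve $W_s\cup\forall_A\Phi_i$ covers $c_s$. By (P2), it contains $f_{t,s}$ for some $t\le s$. By (P1), $f_{t,s}\in\forall_A\Phi_i$, as required.
\end{proof}

Put $\Sc=\Cat(\F)$, which is a finitely complete cartesian closed 2-category. Applying $p^*$ levelwise gives a 2-functor $p\colon\Pc\to\Sc$. It preserves finite limits, hence discrete isofibrations, and it commutes strictly with $(-)\op$.

\begin{corollary}\label{cor:p}
Let $X,Y\in\B$.
\begin{enumerate}
\item The functor $p\colon\B(X,Y)\to\Sc(pX,pY)$ is faithful.
\item For every full replete subcategory $R\subseteq pX$, there is a full subprestack $D\subseteq X$ that lies in $\B$ and has the following property: a morphism $t\colon T\to X$ in $\Pc$ factors through $D$ if and only if $pt$ factors through $R$.
\item If $\E$ satisfies \textup{(CD)}, the canonical morphism $\kappa\colon p(Y^X)\to(pY)^{pX}$ is faithful.
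\end{enumerate}
\end{corollary}
\begin{proof}
(i) The subpresheaf of $X_0$ on which two parallel 2-cells agree is $J$-closed, because $Y$ is a stack. If $p$ identifies them, it is also $J$-dense, by Proposition~\ref{prop:cover}(i).

(ii) Let $D(c)$ be the full subcategory on the objects $x\colon\y c\to X$ such that $px$ factors through $R$. These are closed under restriction and under isomorphism. Since $p^*$ inverts covering sieves, an object that is locally in $D$ is in $D$. So $D$ is a stack, and $D\in\B$ by Proposition~\ref{prop:B}(iv). If $pt$ factors through $R$, then $t$ sends every object of $T$ into $D$. Conversely, $pD\to pX$ factors through $R$, because $p^*$ preserves the jointly epimorphic family of all maps $\y c\to D_0$.

(iii) Let $I$ be the presheaf of parallel pairs of arrows of $Y^X$. Let $\Phi\subseteq I\times X_0$ consist of the triples $(\alpha,\beta,x)$ such that $\alpha$ and $\beta$ have the same component at $x$. It is $J$-closed because $Y$ is a stack. An internal natural transformation is determined by its components, so $\forall_{X_0}\Phi$ is the diagonal of $I$. For the same reason, $\forall_{p^*X_0}\,p^*\Phi$ is the object of parallel pairs identified by $\kappa$. By Proposition~\ref{prop:cover}(ii), the latter is the diagonal of $p^*I$.
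\end{proof}

\section{A finitely complete 2-category of stacks}\label{sec:K}

In this section, we use the cover to construct a finitely complete 2-category $\K$ biequivalent to $\B$. In it, two morphisms are equal when they are related by an isomorphism that becomes an identity in $\Sc$.

\begin{construction}
We first form a 2-category $\G$.
\begin{itemize}
\item An object is a triple $\bb X=(X,X',\xi_X)$, where $X\in\B$ and $\xi_X\colon pX\to X'$ is an equivalence in $\Sc$.
\item A morphism $\bb X\to\bb Y$ is a triple $(f,f',\phi)$, where $f\colon X\to Y$, $f'\colon X'\to Y'$ and $\phi\colon\xi_Y\circ pf\cong f'\circ\xi_X$.
\item A 2-cell $(f,f',\phi)\Rightarrow(g,g',\psi)$ is a pair of 2-cells $\beta\colon f\Rightarrow g$ and $\beta'\colon f'\Rightarrow g'$ with $\psi\cdot(\xi_Y\,p\beta)=(\beta'\xi_X)\cdot\phi$.
\end{itemize}
Composition is by pasting. Every $\beta$ extends to a unique such pair, since $\xi_X$ is an equivalence. Conversely, $\beta'$ determines $\beta$, by Corollary~\ref{cor:p}(i).

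Call an invertible 2-cell \emph{vertical} if $\beta'$ is an identity. Vertical 2-cells are closed under inverses and under both compositions, and there is at most one between any two morphisms. Let $\K$ be the quotient of $\G$ in which they become identities. Thus a morphism of $\K$ is a class $[f,f',\phi]$ of morphisms joined by vertical 2-cells, and a 2-cell of $\K$ is a $\beta'$ that occurs in a pair as above. We have 2-functors
\[
\iota\colon\B\to\K,\quad X\mapsto(X,pX,\id),\qquad\text{and}\qquad|{-}|\colon\K\to\Sc,\quad\bb X\mapsto X',
\]
whose composite is $p$.
\end{construction}

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $\iota$ is a biequivalence.
\item Each functor $\K(\bb X,\bb Y)\to\Sc(|\bb X|,|\bb Y|)$ is a faithful discrete isofibration.
\item Every equivalence $e\colon|\bb X|\to Z'$ in $\Sc$ is the image of an equivalence in $\K$ with domain $\bb X$.
\item $|{-}|$ preserves finite bicategorical products, bipowers with $\bb 2$ and bi-iso-inserters.
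\end{enumerate}
\end{lemma}
\begin{proof}
The projection $\G\to\B$ and the quotient $\G\to\K$ are surjective on objects and on morphisms, and locally fully faithful. So they are biequivalences. As $\iota$ is a section of the first followed by the second, (i) follows.

In (ii), faithfulness holds by construction. An isomorphism $\beta'\colon f'\cong g'$ lifts to
\[
(\id,\beta')\colon(f,f',\phi)\cong(f,g',(\beta'\xi_X)\cdot\phi).
\]
Two liftings differ by a vertical 2-cell, so they are equal in $\K$. For (iii), take the morphism $[\id,e,\id]\colon\bb X\to(X,Z',e\xi_X)$. Part (iv) follows from (i), since $p$ preserves the corresponding strict limits of $\B$, which are bilimits.
\end{proof}

The next lemma produces all the strict universal properties that we need. We say that $h\in H(\bb Z)$ \emph{birepresents} a 2-functor $H\colon\K\op\to\Cat$ if the induced functors $\K(\bb T,\bb Z)\to H(\bb T)$ are equivalences.

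\begin{lemma}\label{lem:rep}
Let $H\colon\K\op\to\Cat$ be a 2-functor, and let $u\colon H\to\Sc(|{-}|,Z')$ be a 2-natural transformation whose components are discrete isofibrations. Suppose that $h\in H(\bb Z)$ birepresents $H$ and that $u(h)\colon|\bb Z|\to Z'$ is faithful. Then $H$ is representable. If $u(h)$ is an equivalence, the universal element can be chosen over $\id_{Z'}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:iso}(iv), and since epimorphisms split in $\F$, we can write $u(h)=de$ with $e$ an equivalence and $d$ a discrete isofibration. If $u(h)$ is an equivalence, we take $d=\id$. Lift $e$ to an equivalence $\bb Z\to\bb Z_1$, and restrict $h$ along a pseudo-inverse of it. We obtain a birepresenting element $h_1\in H(\bb Z_1)$ with $u(h_1)\cong d$. Lifting this isomorphism along $u$, we may assume that $u(h_1)=d$.

The equivalence $\K(\bb T,\bb Z_1)\to H(\bb T)$ induced by $h_1$, followed by $u$, is the functor $\bb t\mapsto d\circ|\bb t|$. This is a discrete isofibration, by Lemma~\ref{lem:K}(ii). So the equivalence is an isomorphism, by Lemma~\ref{lem:iso}(ii).
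\end{proof}

\begin{proposition}\label{prop:limits}
$\K$ is finitely complete, and $|{-}|$ preserves finite products.
\end{proposition}
\begin{proof}
For a finite product, a power with $\bb 2$ or an equalizer, let $H(\bb T)$ be the corresponding limit of hom-categories. Let $Z'$ be the limit of the image diagram in $\Sc$. The induced $u\colon H\to\Sc(|{-}|,Z')$ has discrete isofibrations as components, by Lemmas~\ref{lem:K}(ii) and~\ref{lem:iso}(i). For products and powers, the bilimit birepresents $H$, and $u(h)$ is an equivalence by Lemma~\ref{lem:K}(iv). So Lemma~\ref{lem:rep} applies.

Consider now the equalizer of $\bb f,\bb g\colon\bb X\to\bb Y$. Let $N(\bb T)$ be the category of pairs $(\bb t\colon\bb T\to\bb X,\ \theta\colon\bb{ft}\cong\bb{gt})$. Then $H(\bb T)$ is its full subcategory on the pairs in which $\theta$ is an identity. Similarly, $Z'$ is a full subcategory of the iso-inserter $N'$ of $|\bb f|$ and $|\bb g|$. Let $R'\subseteq N'$ be its replete closure. The inclusion $Z'\to R'$ is a weak equivalence, hence an equivalence.

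We claim that $(\bb t,\theta)$ is isomorphic to an object of $H(\bb T)$ if and only if the morphism $(|\bb t|,|\theta|)\colon|\bb T|\to N'$ factors through $R'$. The condition is clearly necessary. If it holds, this morphism is isomorphic to one of the form $(t_1',\id)$. Lift the isomorphism $|\bb t|\cong t_1'$ to $\bb t\cong\bb t_1$, and transport $\theta$ along it to $\theta_1\colon\bb{ft}_1\cong\bb{gt}_1$. Then $|\theta_1|$ is an identity, so $\theta_1$ is an identity by Lemma~\ref{lem:K}(ii). This proves the claim.

By Lemma~\ref{lem:K}(i) and (iv), $N$ is birepresented by an element of $N(\iota V)$, for some $V\in\B$, and the induced morphism $pV\to N'$ is an equivalence. Apply Corollary~\ref{cor:p}(ii) to the inverse image of $R'$ in $pV$, obtaining $D\subseteq V$. The functor
\[
\K(\bb T,\iota D)\longrightarrow\K(\bb T,\iota V)\simeq N(\bb T)
\]
is fully faithful, and its essential image consists of the pairs that satisfy the condition of the claim. Indeed, as $\iota$ is a biequivalence, it suffices to check this on morphisms $\iota t\colon\iota T\to\iota V$, where it is the defining property of $D$.

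So the restriction of the universal pair to $\iota D$ is isomorphic to an element $h\in H(\iota D)$, and $h$ birepresents $H$. The composite of $u(h)$ with $Z'\subseteq N'$ is isomorphic to $pD\subseteq pV\simeq N'$. Hence $u(h)$ is faithful, and Lemma~\ref{lem:rep} applies again.
\end{proof}

\begin{proposition}\label{prop:exp}
If $\E$ satisfies \textup{(CD)}, then $\K$ is cartesian closed.
\end{proposition}
\begin{proof}
Put $H(\bb T)=\K(\bb T\times\bb X,\bb Y)$. As $|{-}|$ preserves products, we have discrete isofibrations
\[
u\colon H(\bb T)\longrightarrow\Sc(|\bb T|\times X',Y')\cong\Sc\big(|\bb T|,Y'^{X'}\big),
\]
2-natural in $\bb T$. Since $\iota$ is a biequivalence, the evaluation morphism of $Y^X$ gives an element $h\in H(\iota(Y^X))$ that birepresents $H$. Up to isomorphism, $u(h)$ is $\kappa$ followed by the equivalence $(pY)^{pX}\simeq Y'^{X'}$. It is faithful by Corollary~\ref{cor:p}(iii), so $H$ is representable by Lemma~\ref{lem:rep}.
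\end{proof}

It remains to transfer the classifier and the duality involution.

\begin{proposition}\label{prop:transfer}
The 2-functor $\iota$ preserves finite products and comma objects, and it induces equivalences $\DFib(A,B)\simeq\DFib(\iota A,\iota B)$, pseudonatural in $A,B\in\B$.
\end{proposition}
\begin{proof}
The comparison morphism for a finite product is an equivalence whose image in $\Sc$ is invertible. So it is invertible, by Lemmas~\ref{lem:K}(ii) and~\ref{lem:iso}(ii). If $s$ is a discrete isofibration in $\B$, so is $ps=|\iota s|$, and then so is $\iota s$ by Lemmas~\ref{lem:K}(ii) and~\ref{lem:iso}(i). By Lemma~\ref{lem:iso}(iii), $\iota$ preserves two-sided discrete fibrations.

Comma objects and pullbacks of discrete isofibrations are bilimits. Their comparison morphisms are thus equivalences between discrete isofibrations over the same base, so they are invertible. As $\iota$ also preserves the unique liftings of 2-cells, it induces a pseudonatural family of functors $\DFib(A,B)\to\DFib(\iota A,\iota B)$.

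Between discrete isofibrations over the same base, every triangle that commutes up to a given isomorphism is isomorphic to a unique strictly commuting one. A biequivalence induces a bijection on the isomorphism classes of such triangles. So our functors are fully faithful.

Finally, a two-sided discrete fibration over $\iota A\times\iota B$ is equivalent over its base to the image of a faithful morphism $G\to A\times B$ of $\B$. This morphism is pointwise faithful. By Lemma~\ref{lem:iso}(iv) in $\widehat\C$, it factors as a pointwise equivalence $G\to\bar G$ followed by a discrete isofibration. By Proposition~\ref{prop:B}(iv) and (i), $\bar G$ lies in $\B$ and $G\to\bar G$ is an equivalence there. By Lemma~\ref{lem:iso}(iii) and (ii), $\bar G\to A\times B$ is a two-sided discrete fibration whose image under $\iota$ is isomorphic to the given one.
\end{proof}

We say that a discrete opfibration in $\K$ \emph{has small fibres} if it is equivalent to the image under $\iota$ of one with small fibres.

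\begin{theorem}\label{thm:K}
For every site $(\C,J)$, the 2-category $\K$ is biequivalent to $\Stp$, is finitely complete and has a duality involution. The morphism $\iota\omega_J$ is a good 2-classifier in $\K$ for the discrete opfibrations with small fibres. If $\E$ satisfies \textup{(CD)}, then $\K$ is an elementary 2-topos.
\end{theorem}
\begin{proof}
The biequivalence comes from Proposition~\ref{prop:B}(i) and Lemma~\ref{lem:K}(i), and finite completeness is Proposition~\ref{prop:limits}. By Theorem~\ref{thm:classifier} and Proposition~\ref{prop:transfer}, $\iota\omega_J$ has the classifying property over every object $\iota F$. Every object of $\K$ is equivalent to one of these, and taking comma objects commutes with pullback, so the property holds over all objects.

The assignments
\[
(X,X',\xi)^\circ=(X\op,X'^{\mathrm{op}},\xi\op),\qquad[f,f',\phi]^\circ=[f\op,f'^{\mathrm{op}},(\phi^{-1})\op],\qquad\beta'^{\circ}=\beta'^{\mathrm{op}}
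\]
define a strict involution $\K^{\mathrm{co}}\to\K$ that commutes with $\iota$. By Theorem~\ref{thm:classifier} and Proposition~\ref{prop:transfer}, the pseudofunctors $\DFib(\bb A\times\bb B,\bb C)$ and $\DFib(\bb A,\bb B^\circ\times\bb C)$ become pseudonaturally equivalent after restriction along $\iota$ in each variable. Since $\iota$ is a biequivalence, they are pseudonaturally equivalent. The last claim now follows from Proposition~\ref{prop:exp}.
\end{proof}

\section{Elementary 2-topoi of stacks}\label{sec:main}

In this section, we show that no other construction can do better than Theorem~\ref{thm:K}. We fix a finitely complete 2-category $\Lc$ and an arbitrary biequivalence $\Psi\colon\Lc\to\Stp$. An object $X$ of $\Lc$ is \emph{discrete} if the only 2-cells with codomain object $X$ are identities. Discrete objects form an ordinary category, which is closed under finite limits in $\Lc$.

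\begin{lemma}\label{lem:discrete}
$\Psi$ induces an equivalence between the category of discrete objects of $\Lc$ and $\E$. Identifying the two, the following hold for every $X\in\Lc$.
\begin{enumerate}
\item Let $T\in\E$ be the union of two subobjects. Two morphisms $T\to X$ that agree on both are equal, and so are two such 2-cells.
\item Let $U\subseteq I$ in $\E$, and let $t_1,t_2\colon I\to T=I+_UI$ be the coprojections of the pushout in $\E$. Given $m\colon I\to X$ and an automorphism $\gamma$ of $m|_U$, there are $b\colon T\to X$ and isomorphisms $\beta_k\colon bt_k\cong m$ with $\beta_2|_U=\gamma\cdot\beta_1|_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is discrete, every category $(\Psi X)(c)$ is equivalent to a set, by (S1) and (S2). So $\Psi X$ is equivalent to its sheaf of isomorphism classes. The resulting functor to $\E$ is fully faithful, because an equivalence between discrete categories is a bijection.

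Given $A\in\E$, consider the category internal to $\E$ with objects $1+1$ and arrows $1+A+1$, where $A$ parametrizes the arrows from the first object to the second. As a sheaf of categories it has no non-identity isomorphisms, so it is a stack. The comma object of its two global objects is $A$. Choose corresponding morphisms $1\to Z\leftarrow1$ in $\Lc$. Their comma object is discrete, and since it is a bilimit, $\Psi$ sends it to a stack equivalent to $A$. So the functor is essentially surjective.

For (i), the equalizer in $\Lc$ of two morphisms $T\to X$ is discrete, because $T$ is. It is then a subobject of $T$ in $\E$ that contains the two given ones, so it is all of $T$. For 2-cells, apply this to $X^{\bb 2}$.

For (ii), the functor $\Lc(-,X)$ on $\E$ is pseudonaturally equivalent to $\Ps(-,\Psi X)$, so it is a stack by (S3). The monomorphisms $t_1,t_2$ cover $T$ and have intersection $U$. Hence $(m,m,\gamma)$ is a descent datum, and it is effective.
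\end{proof}

The following proposition is where strict equalizers constrain descent.

\begin{proposition}\label{prop:key}
Let $U\subseteq I$ in $\E$, and let $r\colon M\to I$ in $\Lc$. Suppose that two sections of $r$ that agree on $U$ are equal, and likewise for 2-cells between sections. Let $\gamma$ be an automorphism of a section $m$, and let $V\subseteq I$ be the largest subobject on which $\gamma$ is the identity. Then $U\cup V=I$.
\end{proposition}
\begin{proof}
We first construct a morphism $q\colon M\to N$ such that, for subobjects $I'\subseteq I$,
\begin{equation}\label{eq:q}
q\gamma|_{I'}=\id\quad\text{if and only if}\quad I'\subseteq U\cup V.
\end{equation}
The stack $\Psi M$ maps to the sheaf $I$. In each category $(\Psi M)(c)$, identify any two parallel arrows that lie over an element of $U(c)$. These congruences are respected by restriction, so the quotients form a pseudofunctor. In its stackification, the component $\gamma_i$ at $i\in I(c)$ becomes the identity if and only if, locally, $i\in U$ or $\gamma_i=\id$. That is, if and only if $i\in U\cup V$. Transporting the map into this stackification along $\Psi$ gives $q$.

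Let $F\to M$ be the equalizer in $\Lc$ of $q$ and $qmr$. Since $rm=\id$, the section $m$ factors through $F$. The 2-cell $r\gamma$ is an identity because $I$ is discrete, and $q\gamma|_U$ is an identity by~\eqref{eq:q}. So $\gamma|_U$ also factors through $F$. Apply Lemma~\ref{lem:discrete}(ii) to the object $F$. We get $b\colon I+_UI\to F$ and isomorphisms $\beta_k\colon bt_k\cong m$ in $\Lc(I,F)$ with $\beta_2|_U=\gamma|_U\cdot\beta_1|_U$.

Seen in $M$, both $bt_1$ and $bt_2$ are sections of $r$, as each $r\beta_k$ is an identity. They agree on $U$, so they are equal. Thus $\delta=\beta_2\cdot\beta_1^{-1}$ is defined, and it is an automorphism of $m$ in $\Lc(I,F)$. It agrees with $\gamma$ on $U$, so $\delta=\gamma$ in $\Lc(I,M)$. Hence $\gamma$ factors through $F$, which gives $q\gamma=qmr\gamma=\id$. By~\eqref{eq:q}, $I=U\cup V$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
If $\Lc$ is cartesian closed, then $\E$ satisfies \textup{(CD)}.
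\end{theorem}
\begin{proof}
Let $U\subseteq I$ and $\Phi\subseteq I\times A$ satisfy $(U\times A)\cup\Phi=I\times A$. Let $\Theta$ be the subobject classifier of $\E$, and let $\Gamma$ be the free abelian group on $\Theta$ in $\E$. The insertion of generators $[-]\colon\Theta\to\Gamma$ is monic, being the sheafification of a monomorphism of presheaves.

Stackifying the one-object groupoid $\Gamma$ and transporting along $\Psi$, we obtain an object $Z\in\Lc$ and a morphism $w\colon1\to Z$. For $T\in\E$, the automorphism group of the constant morphism $T\to1\xrightarrow{w}Z$ is isomorphic to $\E(T,\Gamma)$, naturally in $T$.

Define an idempotent $e$ on $I\times A\times\Theta$ by
\[
e(i,a,\theta)=\big(i,a,\theta\vee\Phi(i,a)\big).
\]
Using exponentials and two equalizers in $\Lc$, form
\[
M=\Big\{(i,h)\in I\times Z^{A\times\Theta}\ \Big|\ h=\lambda(a,\theta).\,h\big(a,\theta\vee\Phi(i,a)\big),\quad\lambda a.\,h(a,\top)=\lambda a.\,w\Big\},
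\]
with its projection $r\colon M\to I$. By the strict universal properties, a section of $r$ is exactly a morphism $h\colon I\times A\times\Theta\to Z$ such that $he=h$ and the restriction of $h$ to $I\times A\times\{\top\}$ is constant at $w$. A 2-cell between sections is exactly a 2-cell $\alpha$ such that $\alpha e=\alpha$ and the restriction of $\alpha$ to $I\times A\times\{\top\}$ is the identity.

On $\Phi\times\Theta$, the map $e$ factors through $I\times A\times\{\top\}$. So every such $h$ is constant at $w$ there, and every such $\alpha$ is the identity there. Now $I\times A\times\Theta$ is the union of $U\times A\times\Theta$ and $\Phi\times\Theta$. By Lemma~\ref{lem:discrete}(i), sections of $r$ and 2-cells between them are determined by their restrictions to $U$.

Let $m$ be the section that is constant at $w$, and consider
\[
g\colon I\times A\times\Theta\to\Gamma,\qquad g(i,a,\theta)=[\theta\vee\Phi(i,a)]-[\top].
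\]
We have $ge=g$ and $g(i,a,\top)=0$, so $g$ defines an automorphism $\gamma$ of $m$. For $I'\subseteq I$, the restriction $\gamma|_{I'}$ is the identity if and only if $g$ vanishes on $I'\times A\times\Theta$. This holds if $I'\times A\subseteq\Phi$. The converse follows by taking $\theta=\bot$, since $[-]$ is monic. So the subobject $V$ of Proposition~\ref{prop:key} is $\forall_A\Phi$, and that proposition gives $U\cup\forall_A\Phi=I$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
For every site $(\C,J)$, the following are equivalent:
\begin{enumerate}
\item $\Stp$ is biequivalent to an elementary 2-topos;
\item $\Stp$ is biequivalent to a finitely complete cartesian closed 2-category;
\item the topos $\E$ of sheaves satisfies the constant domain axiom;
\item $\K$ is an elementary 2-topos, in which $\iota\omega_J$ is a good 2-classifier for all discrete opfibrations with small fibres.
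\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:obstruction}. By Theorem~\ref{thm:K}, (iii) implies (iv) and (iv) implies (i).
\end{proof}

We conclude by making the criterion explicit. Say that a site is \emph{elementary} if it satisfies the conditions of Theorem~\ref{thm:main}. The relation between fibrewise (CD) and Boolean logic used in part~(ii) below is also noted in~\cite{Mar}.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item If $\E$ is localic, then $(\C,J)$ is elementary if and only if $\E$ is Boolean.
\item All the slice sites $(\C/c,J)$ are elementary if and only if $\E$ is Boolean.
\item If $J$ is trivial, then $(\C,J)$ is elementary if and only if every span $c\leftarrow e\to d$ in $\C$ factors through a span $c\leftarrow e'\to d$ whose left leg is a split epimorphism.
\end{enumerate}
\end{corollary}
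\begin{proof}
Boolean topoi satisfy (CD). Conversely, (CD) with $I=1$, $A=U$ and $\Phi=0$ gives $U\cup\neg U=1$ for every subterminal object $U$. This proves (i). It also proves (ii), since being Boolean is stable under slicing and can be checked on subobjects of the sheafified representables.

For (iii), it suffices to test (CD) with $I=\y c$. Its conclusion then says that $U$ is maximal or $\Phi=\y c\times A$. The largest non-maximal sieve on $c$ consists of the arrows that are not split epimorphisms. So (CD) says that every $\y c\times A$ is generated by the elements whose first component is a split epimorphism. Every element of $A$ is in the image of a map from a representable, so it suffices to consider $A=\y d$. This gives the stated condition.
\end{proof}

\begin{example}
The site of open subsets of a $T_0$-space is elementary if and only if the space is discrete, by Corollary~\ref{cor:examples}(i). These sites are subcanonical. So the real line and the Sierpi\'nski space satisfy the hypotheses of Mesiti's theorem, although their stacks are not biequivalent to any elementary 2-topos.
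\end{example}

\begin{example}
The simplex category $\Delta$ with the trivial topology is elementary, although simplicial sets are not Boolean. Indeed, a span $[m]\leftarrow[k]\to[n]$ is a chain in the poset $[m]\times[n]$. It factors through a maximal chain, whose projection to $[m]$ is surjective and hence split.

In contrast, no truncation $\Delta_{\le n}$ with $n\ge1$ is elementary. Consider the span $[n]\leftarrow[n]\to[n]$ formed by a constant map and the identity. In any factorization, the map $[n]\to e'$ is injective, so it is invertible, and the left leg is still constant.
\end{example}

\end{document}
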